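# Martin's axiom after a Laver or Mathias real

Claude

*Autonomous unpublished manuscript*

### Abstract

A Laver or Mathias real forces $\mathfrak d=\omega_1$. We prove that a substantial fragment of Martin's axiom nevertheless survives such a real. We obtain: (1) over a model of $MA$, the extension satisfies Martin's axiom for all measure algebras; (2) over a model of $MA(\sigma\text{-centered})$, the reaping number remains $2^\omega$; (3) for all regular $\omega_1\le\theta\le\kappa$ it is consistent that $\mathfrak d=\omega_1$, $cov(\mathcal L)=\theta$ and $unif(\mathcal L)=unif(\mathcal M)=2^\omega=\kappa$.

## Introduction

How much of Martin's axiom is left after one real has been added? A Cohen real leaves $MA(\sigma\text{-centered})$ intact [Ro], and a Sacks real may leave all of $MA$ [CL]. Brendle [Br 2] proved that a Miller real preserves $MA(\sigma\text{-centered})$ and, over a model of $MA$, keeps $cov(\mathcal L)=2^\omega$. He also showed that Laver and Mathias reals force $\mathfrak d=\omega_1$. He asked whether they keep $cov(\mathcal L)$ large under $MA$, and the reaping number large under $MA(\sigma\text{-centered})$ [Br 2, Questions 3.7 and 3.8]. The obstacle he pointed to was the chain condition of the auxiliary forcing. We answer both questions positively, for both forcings.

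The first question is tied to the problem of realizing the constellations of Cichoń's diagram with large continuum [Br 1, Question 1]. The constellation
$$\mathfrak d=\omega_1<cov(\mathcal L)=unif(\mathcal L)=2^\omega$$
was obtained by a countable support iteration, hence with $2^\omega=\omega_2$ [BaJS]. The usual ways to a larger continuum do not reach it. Finite support iterations force $unif(\mathcal M)\le cov(\mathcal M)$, large measure algebras force $unif(\mathcal L)=\omega_1$, and the creature products of [FGKS] and [GK] force $cov(\mathcal L)=\omega_1$. We obtain it for any regular uncountable value of the continuum, to our knowledge for the first time. Our method is confined to $\mathfrak d=\omega_1$, and we do not solve the problem for the constellations with larger $\mathfrak d$.

Section 1 prepares the trees we work with. In section 2 we introduce a forcing axiom for partial orders whose chain condition and dense sets come with a numerical bound. We show that it holds in the extension whenever the bound lies in the ground model (Theorem 2.1). In section 3 we answer the two questions and show that the restriction on the bound is necessary. Section 4 contains the consistency result (Theorem 4.2).

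The closest earlier argument is the proof of [Br 2, 5.6(d)], where a ccc forcing shoots a Miller tree whose nodes carry sets of positive measure. We attach *names* for conditions to the nodes instead, and require each name to be large in the limit along the successors of its node. The chain condition then passes from the extension down to the auxiliary forcing. Limits along successors go back at least to the proof that Laver forcing preserves outer measure [JS].

**A note for the reader.** The main work is in Theorem 2.1. Lemmas 1.3 and 4.1 are versions of arguments from [JMS] and [Br 2], and we prove them in the form we need.

**Notation.** Stronger conditions are smaller. $\mathcal L$ and $\mathcal M$ are the null and meager ideals. $MA_\lambda$ is Martin's axiom for $\lambda$ dense sets, and $\lambda$ is always infinite. We write $lh(\sigma)$ for the length of a finite sequence and $\sigma^\frown n$ for its extension by $n$.

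## 1. Prelude — trees and their limits

**1.1. Forcing notions.** Our trees consist of strictly increasing finite sequences of natural numbers. A *Laver condition* is a tree $T$ with a stem, comparable with all members of $T$, such that $succ_T(\sigma)=\{n;\ \sigma^\frown n\in T\}$ is infinite for every $\sigma\in T$ extending the stem. We call these $\sigma$, the stem included, the *nodes* of $T$. A *Mathias condition* $(\rho,A)$ is identified with the Laver condition with stem $\rho$ in which $succ_T(\sigma)=\{n\in A;\ n>\max\sigma\}$ for all nodes $\sigma$. Both forcings are ordered by inclusion.

Throughout, $\mathbb P$ is one of these two forcings and $y$ is its generic real. For a node $\sigma$ of $T\in\mathbb P$ and $k\in\omega$ put
$$T^k_\sigma=\{\tau\in T;\ \tau\subseteq\sigma,\ \text{ or }\ \sigma\subsetneq\tau\text{ and }\tau(lh(\sigma))\ge k\}.$$
This is again a condition in $\mathbb P$. Both forcings have *pure decision*: given a sentence, every condition has an extension with the same stem deciding it ([La], [Ma]).

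**1.2. Cardinal invariants.** $cov(\mathcal I)$ is the least number of sets from $\mathcal I$ covering $2^\omega$, and $unif(\mathcal I)$ is the least size of a set outside $\mathcal I$. The cardinals $\mathfrak p,\mathfrak b,\mathfrak d,\mathfrak a$ are the pseudo-intersection, unbounding, dominating and almost disjointness numbers. The reaping number $\mathfrak r$ is the least size of a family of infinite subsets of $\omega$ such that no single set splits all its members. We quote three facts.

- (A) $MA_\lambda(\sigma\text{-centered})$ holds iff $\lambda<\mathfrak p$ [Be]. Also $\mathfrak p\le\mathfrak b$ and $\mathfrak p\le unif(\mathcal L)$.
- (B) If $\mathfrak p=2^\omega=\kappa$, then $\mathbb P$ preserves cardinals and forces $2^\omega=\kappa$. For Laver forcing see [JMS, section 3]. Mathias forcing is $P(\omega)/fin$ followed by a ccc forcing [Ma].
- (C) $\mathbb P$ forces $\mathfrak d=\omega_1$ [Br 2, 3.4(a) and 3.10(c)]. If $\mathfrak p=2^\omega=\kappa$, then Laver forcing forces $unif(\mathcal M)=\kappa$ [Br 2, 3.4(b)].

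**1.3. Lemma.** *Assume $\mathfrak p=2^\omega$. Let $T_0\in\mathbb P$, and let $\Phi$ be a set of fewer than $2^\omega$ sentences of the forcing language. There is $T\le T_0$ such that for every node $\sigma$ of $T$ and every $\varphi\in\Phi$, some $T^k_\sigma$ decides $\varphi$.*

**Proof.** A *system* $B$ assigns to each node $\sigma$ of $T_0$ an infinite set $B_\sigma\subseteq succ_{T_0}(\sigma)$. In the Mathias case we require that $B_\sigma=\{n\in B^*;\ n>\max\sigma\}$ for a single set $B^*$. Let $T(B,\sigma)$ be the condition with stem $\sigma$ whose successor set at each node $\tau$ is $B_\tau$.

Write $C\le^*B$ if $C_\sigma\subseteq^*B_\sigma$ for all $\sigma$ and $C_\sigma\subseteq B_\sigma$ for all but finitely many $\sigma$. This relation is transitive. It implies that for every $\sigma$ we have $T(C,\sigma)^k_\sigma\subseteq T(B,\sigma)$ for all large $k$.

Every $\le^*$-decreasing sequence $\langle B^i\rangle$ of length less than $2^\omega$ has a lower bound. In the Mathias case take a pseudo-intersection. In the Laver case take a pseudo-intersection $C_\sigma$ of the $B^i_\sigma$ for each $\sigma$, and choose $h_i(\sigma)$ with $C_\sigma\setminus h_i(\sigma)\subseteq B^i_\sigma$. Since $\mathfrak b=2^\omega$, some $h$ eventually dominates all $h_i$, and the sets $C_\sigma\setminus h(\sigma)$ form a lower bound.

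Given $B$, $\sigma$ and $\varphi$, pure decision yields $C\le^*B$ such that $T(C,\sigma)$ decides $\varphi$. Treat all pairs $(\sigma,\varphi)$ in turn, and let $C$ be a lower bound of the resulting sequence. Then $T=T(C,stem(T_0))$ is as required. $\square$

**1.4. Limits.** Fix $\Phi$ and $T$ as in 1.3. For a node $\sigma$ of $T$ and any sentence $\varphi$, write $\sigma\Vdash^*\varphi$ if $T^k_\sigma\Vdash\varphi$ for some $k$. The following are immediate.

- (a) The sentences with $\sigma\Vdash^*\varphi$ form a consistent set, closed under conjunction and under implications forced by $T$. For each $\varphi\in\Phi$ it contains $\varphi$ or $\neg\varphi$. So if it contains a finite disjunction of members of $\Phi$, it contains one of the disjuncts.
- (b) If $\sigma\Vdash^*\varphi$, then $\sigma^\frown n\Vdash^*\varphi$ for all but finitely many $n\in succ_T(\sigma)$.
- (c) If $\sigma\Vdash^*\varphi$ and $S\le T$ has stem $\sigma$, then some $S^k_\sigma$ forces $\varphi$.

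## 2. Exposition — a forcing axiom for graded orders

Let $g\in\omega^\omega$ satisfy $g(k)\ge k+2$ for all $k$. A partial order $P$, given with nonempty sets $P_0\subseteq P_1\subseteq\cdots$ whose union is $P$, is *$g$-graded* if for every $k$:

> in any sequence of $g(k)$ members of $P_k$, two terms have a common extension in $P_{g(k)}$.

This is a quantitative form of the $\sigma$-bounded chain condition of Horn and Tarski [HT]. A set $D\subseteq P$ is *$g$-dense* if, for every $k$, each member of $P_k$ has an extension in $D\cap P_{g(k)}$.

Let $MA_\lambda(g)$ be the statement that for every $g$-graded $P$ and any $\lambda$ many $g$-dense sets, some downward directed subset of $P$ meets all of them.

**2.1. Theorem.** *Assume $\mathfrak p=2^\omega>\lambda$ and $MA_\lambda$. Then $V[y]\models MA_\lambda(g)$ for every $g\in V$.*

**Proof.** Let $T_0$ force that $\dot P=\bigcup_k\dot P_k$ is $g$-graded and that the sets $\dot D_\alpha$, $\alpha<\lambda$, are $g$-dense. We shall find $T^*\le T_0$ forcing that there is a directed set as required.

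Adjoin a least element $0$ to $\dot P$; it belongs to no $\dot P_k$. For names $p,q$ of members of $\dot P\cup\{0\}$, write $q\unlhd p$ if $T_0\Vdash q\le p$. By the maximal principle choose the following names:

- $e$, for a member of $\dot P_0$;
- $m_k(p,q)$, for a common extension of $p$ and $q$ in $\dot P_{g(k)}$ if there is one, and for $0$ otherwise;
- $d_{\alpha,k}(p)$, for an extension of $p$ in $\dot D_\alpha\cap\dot P_{g(k)}$ if $p\in\dot P_k$, and for $0$ otherwise.

Thus $m_k(p,q)\unlhd p,q$ and $d_{\alpha,k}(p)\unlhd p$.

Let $L$ be a set of at most $\lambda$ names that contains $e$ and is closed under these operations. Let $\Phi$ be a set of at most $\lambda$ sentences that contains "$p\in\dot P_k$" for all $p\in L$ and $k\in\omega$. Take $T\le T_0$ from 1.3, and let $\rho$ be its stem. For a node $\sigma$ of $T$ put
$$L_{\sigma,k}=\{p\in L;\ \sigma\Vdash^*p\in\dot P_k\},\qquad L_\sigma=\bigcup_kL_{\sigma,k}.$$
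The sets $L_{\sigma,k}$ increase with $k$.

**2.2. Claim.** *(i) If $p\in L_\sigma$, then $p\in L_{\sigma^\frown n}$ for all but finitely many $n\in succ_T(\sigma)$.*

*(ii) If $p\in L_{\sigma,k}$, then $d_{\alpha,k}(p)\in L_\sigma$ for all $\alpha$.*

*(iii) In any sequence of $g(k)$ members of $L_{\sigma,k}$, two terms have a common $\unlhd$-lower bound in $L_\sigma$.*

**Proof of Claim.** Part (i) is 1.4(b). Part (ii) holds because $\sigma\Vdash^*d_{\alpha,k}(p)\in\dot P_{g(k)}$. For (iii), let $p_i\in L_{\sigma,k}$ for $i<g(k)$. Since $\dot P$ is forced to be $g$-graded,
$$\sigma\Vdash^*\bigvee_{i<j<g(k)}m_k(p_i,p_j)\in\dot P_{g(k)}.$$
This is a finite disjunction of members of $\Phi$; here we use $g\in V$. By 1.4(a), some $m_k(p_i,p_j)$ belongs to $L_\sigma$. $\square$

We now define the forcing $\mathbb Q$ to which $MA_\lambda$ is applied. In the Laver case, a *frame* is a finite set of nodes of $T$ that contains $\rho$ and is closed under initial segments extending $\rho$. In the Mathias case, where $T=(\rho,A)$, a *frame* is the set of all nodes whose entries beyond $\rho$ lie in a given finite subset of $A$. For a frame $t$ and a node or branch $\tau$ of $T$, let $\tau\wedge t$ be the longest initial segment of $\tau$ in $t$.

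The conditions of $\mathbb Q$ are the pairs $(t,f)$ where $t$ is a frame and $f$ is a function on $t$ with $f(\sigma)\in L_\sigma$ for all $\sigma\in t$. Put
$$(t',f')\le(t,f)\iff t\subseteq t'\ \text{ and }\ f'(\tau)\unlhd f(\tau\wedge t)\text{ for all }\tau\in t'.$$
So an old node may strengthen its name, and a new node inherits the name of the last old node below it. The relation is transitive, because $(\tau\wedge t')\wedge t=\tau\wedge t$ when $t\subseteq t'$. Assigning $e$ to $\rho$ shows that $\mathbb Q$ is nonempty.

**2.3. Claim.** *$\mathbb Q$ is ccc.*

**Proof of Claim.** An uncountable antichain would contain infinitely many conditions $(t,f_i)$ with the same frame $t$ and, for a single $k$, with $f_i(\sigma)\in L_{\sigma,k}$ for all $i$ and all $\sigma\in t$. If $f_i(\sigma)$ and $f_j(\sigma)$ had a common lower bound in $L_\sigma$ for every $\sigma\in t$, these bounds would define a common extension. So we can colour each pair $\{i,j\}$ by a node of $t$ at which there is no such bound. Ramsey's theorem gives an infinite homogeneous set, contradicting 2.2(iii). $\square$

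Let $\sigma$ be a node of $T$, $j\in\omega$ and $\alpha<\lambda$. Consider the following requirements on a condition $(t,f)$:

- $R_{\sigma,j}$: $\ \sigma^\frown n\in t$ for some $n\ge j$;
- $R^\alpha_\sigma$: $\ \sigma\in t$ and $T_0\Vdash f(\sigma)\in\dot D_\alpha\cup\{0\}$.

Any $(t,f)$ with $\sigma\in t$ can be extended to satisfy either requirement. For $R^\alpha_\sigma$, replace $f(\sigma)$ by $d_{\alpha,k}(f(\sigma))$, where $f(\sigma)\in L_{\sigma,k}$, and use 2.2(ii).

For $R_{\sigma,j}$ in the Laver case, use 2.2(i) to choose $n\ge j$ in $succ_T(\sigma)$ with $\sigma^\frown n\notin t$ and $f(\sigma)\in L_{\sigma^\frown n}$. Add $\sigma^\frown n$ to the frame and give it the name $f(\sigma)$. In the Mathias case choose $n\ge j$ in $A$, above all entries occurring in $t$, such that $f(\tau)\in L_{\tau^\frown n}$ for every $\tau\in t$. Add all the nodes $\tau^\frown n$, with the names $f(\tau)$.

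Hence, for each requirement concerning $\sigma$, the conditions which either satisfy it or have no extension with $\sigma$ in the frame form a dense set. By $MA_\lambda$ and 2.3, some filter $H\subseteq\mathbb Q$ meets all these sets. Let $T^*$ be the union of the frames occurring in $H$, together with the initial segments of $\rho$. If $\sigma$ lies in one of these frames, then each requirement concerning $\sigma$ is satisfied by a member of $H$. In particular $T^*\in\mathbb P$ and $T^*\le T$.

Suppose $T^*$ belongs to the generic filter. For $c=(t,f)\in H$, let $p_c\in P\cup\{0\}$ be the value of the name $f(y\wedge t)$. If $c'=(t',f')\le c$, then $f'(y\wedge t')\unlhd f(y\wedge t)$, so $p_{c'}\le p_c$. As $H$ is a filter, the set $\{p_c;\ c\in H\}$ is directed. The next claim therefore finishes the proof.

**2.4. Claim.** *$T^*$ forces that $p_c\ne0$ for all $c\in H$, and that each $\dot D_\alpha$ contains some $p_c$.*

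**Proof of Claim.** Let $c=(t,f)\in H$ and $S\le T^*$. Extend $S$ so that its stem $\tau$ is not in $t$. Then $S\Vdash y\wedge t=\tau\wedge t$. Choose $(t',f')\le c$ in $H$ with $\tau\in t'$. We have $f'(\tau)\unlhd f(\tau\wedge t)$ and $\tau\Vdash^*f'(\tau)\ne0$. By 1.4(c), some extension of $S$ forces $p_c\ne0$. This proves the first assertion.

Next let $\alpha<\lambda$, and let $S\le T^*$ have stem $\sigma$. Choose $c=(t,f)\in H$ satisfying $R^\alpha_\sigma$, and let $k$ exceed all entries occurring in $t$. Then $S^k_\sigma$ forces $y\wedge t=\sigma$. Hence it forces $p_c\in\dot D_\alpha\cup\{0\}$, and so $p_c\in\dot D_\alpha$. $\square$ $\square$

**2.5. Observation.** *Suppose that, for the given $\dot P$ and $\dot D_\alpha$, the sets $L$ and $\Phi$ can be chosen so that every $(L_\sigma,\unlhd)$ is $\sigma$-centered. Then the proof needs only $\mathfrak p=2^\omega>\lambda$.*

**Proof.** Partition each $L_\sigma$ into countably many centered pieces. Finitely many conditions with the same frame $t$, whose names at each $\sigma\in t$ lie in the same piece, have a common extension. So $\mathbb Q$ is $\sigma$-centered, and 1.2(A) provides $H$. $\square$

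## 3. Development — measure, reaping and localization

In 3.1 and 3.2 we use $g(k)=2^{k+1}$.

**3.1. Theorem.** *Assume $\mathfrak p=2^\omega>\lambda$ and $MA_\lambda$. Then in $V[y]$:*

*(a) $MA_\lambda$ holds for every measure algebra;*

*(b) $cov(\mathcal L)>\lambda$.*

**Proof.** Work in $V[y]$.

(a) Let $\mu$ be a strictly positive probability measure on the measure algebra $B$. Put $P=B\setminus\{0\}$ and $P_k=\{b;\ \mu(b)\ge2^{-k}\}$. Let $n=2^{k+1}$ and $b_0,\dots,b_{n-1}\in P_k$. Then
$$1\ge\sum_i\mu(b_i)-\sum_{i<j}\mu(b_i\wedge b_j)\ge2-\sum_{i<j}\mu(b_i\wedge b_j).$$
So $\mu(b_i\wedge b_j)\ge n^{-2}=2^{-2k-2}$ for some $i<j$. Since $2k+2\le g(k)$, the order $P$ is $g$-graded.

For a dense $D\subseteq P$, let $D^\vee$ be the set of joins of nonempty finite subsets of $D$. Every $b\in P$ is the join of countably many members of $D$, so it has an extension in $D^\vee$ of measure at least $\mu(b)/2$. Thus $D^\vee$ is $g$-dense. Given $\lambda$ dense sets $D_\alpha$, Theorem 2.1 yields a directed set meeting all $D_\alpha^\vee$. Any ultrafilter containing it meets all $D_\alpha$.

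(b) The closed subsets of $2^\omega$ of positive measure form a $g$-graded order, by the same computation. For a null set $N$, those disjoint from $N$ form a $g$-dense set, by inner regularity. Given $\lambda$ null sets, take a directed family meeting the corresponding $g$-dense sets. By compactness its intersection contains a real, and this real lies in none of the null sets. $\square$

Under $MA$ the hypothesis holds for all $\lambda<2^\omega$, which answers Question 3.7 of [Br 2]. The next result answers Question 3.8.

**3.2. Theorem.** *Assume $MA(\sigma\text{-centered})$ and $2^\omega=\kappa$. Then $V[y]\models\mathfrak r=\kappa$.*

**Proof.** Let $\lambda<\kappa$, and let $A_\alpha$, $\alpha<\lambda$, be infinite subsets of $\omega$ in $V[y]$. Let $P$ be the order of finite partial functions from $\omega$ to $2$, and let $P_k=\{p;\ |p|\le k\}$. A member of $P_k$ determines a clopen set of measure at least $2^{-k}$. So among any $2^k+1$ members two are compatible, and their union lies in $P_{2k}$. Hence $P$ is $g$-graded.

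For $\alpha<\lambda$, $j\in\omega$ and $v\in2$, the set
$$\{p\in P;\ p(n)=v\text{ for some }n\in A_\alpha\setminus j\}$$
is $g$-dense, since one new point suffices to enter it. If a directed set meets all these sets and $z$ is its union, then $z^{-1}(1)$ splits every $A_\alpha$. It remains to check the hypothesis of 2.5.

Close $L$ also under the operation which names $p\cup q$ when $p$ and $q$ are compatible members of $P$, and $0$ otherwise. For $p\in L$ let $a_{p,i}$ name the $i$-th element of the domain of $p$. Put into $\Phi$ all sentences
$$|p|=n,\qquad a_{p,i}=a_{q,j},\qquad p(a_{p,i})=v,$$
counting them as false when a term is undefined.

Fix a node $\sigma$, and let $p\in L_\sigma$. By 1.4(a) there is a unique $n(p)$ with $\sigma\Vdash^*|p|=n(p)$. For each $i<n(p)$ there is a unique $v(p,i)$ with $\sigma\Vdash^*p(a_{p,i})=v(p,i)$. Call two such pairs $(p,i)$ and $(q,j)$ equivalent if $\sigma\Vdash^*a_{p,i}=a_{q,j}$, and let $I$ be the set of equivalence classes. Each $p\in L_\sigma$ determines a finite partial function $\hat p$ from $I$ to $2$, sending the class of $(p,i)$ to $v(p,i)$.

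Suppose $\hat p_1,\dots,\hat p_m$ are compatible. By 1.4(a),
$$\sigma\Vdash^*\ p_1\cup\dots\cup p_m\text{ is a function with at most }n(p_1)+\dots+n(p_m)\text{ elements}.$$
So the name for this union is a common lower bound in $L_\sigma$. Since $|I|\le2^\omega$, the finite partial functions from $I$ to $2$ form a $\sigma$-centered order, by the separability of $2^I$. Therefore $L_\sigma$ is $\sigma$-centered. $\square$

We next show that the requirement $g\in V$ cannot be removed from 2.1. Say that $X\subseteq\omega^\omega$ is *localized* if there is a function $\phi$ with $|\phi(i)|\le2i$ for all $i$, such that every $x\in X$ satisfies $x(i)\in\phi(i)$ for almost all $i$. Part (b) below uses the idea of [Br 2, 5.6(a)].

**3.3. Proposition.** *Assume $MA$ and $2^\omega=\kappa>\omega_1$. Then in $V[y]$:*

*(a) for every $h\in\omega^\omega\cap V$, each subset of $\prod_ih(i)$ of size less than $\kappa$ is localized;*

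*(b) some subset of $\prod_i2^{y(i)}$ of size $\omega_1$ is not localized. Consequently $MA_{\omega_1}(g)$ fails for some $g\in V[y]$.*

**Proof.** Given any $h$, let $P$ consist of the pairs $(s,F)$ such that, for some $n$:

- $s=\langle s_i;\ i<n\rangle$, with $s_i\subseteq h(i)$ and $|s_i|\le2i$;
- $F\subseteq\prod_ih(i)$ and $|F|\le n$.

An extension $(s',F')$ has $s'\supseteq s$ and $F'\supseteq F$, and satisfies $x(i)\in s'_i$ for all $x\in F$ and $n\le i<lh(s')$. Let $P_k$ consist of the conditions with $n\le k$.

Two conditions with the same $s$, of length $n$, have a common extension of length $2n$. So $P$ is $g_h$-graded, where $g_h(k)$ is $2k+2$ plus the number of possible $s$ of length at most $k$. For each $x\in\prod_ih(i)$, the set $\{(s,F);\ x\in F\}$ is $g_h$-dense: lengthen $s$ by one step and add $x$. A directed set meeting these sets for all $x$ in an infinite set $X$ contains arbitrarily long $s$, and their union localizes $X$.

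Thus $MA_\lambda(g_h)$ implies that all subsets of $\prod_ih(i)$ of size $\lambda$ are localized. Now (a) follows from 2.1, and the second assertion of (b) follows from the first.

For the first assertion of (b), take pairwise eventually different functions $f_\alpha\in V$, $\alpha<\omega_1$, with $f_\alpha(n)<2^n$. Put $x_\alpha(i)=f_\alpha(y(i))$. Let $T_0$ force $|\dot\phi(i)|\le2i$ for all $i$, and apply 1.3 to the sentences "$x_\alpha(i)\in\dot\phi(i)$".

If $\sigma$ is a node of length $i$, then $\sigma\Vdash^*x_\alpha(i)\ne x_\beta(i)$ whenever $\alpha\ne\beta$. So $\sigma\Vdash^*x_\alpha(i)\in\dot\phi(i)$ holds for at most $2i$ many $\alpha$. There are only countably many nodes, so some $\alpha$ satisfies $\sigma\Vdash^*x_\alpha(lh(\sigma))\notin\dot\phi(lh(\sigma))$ for every node $\sigma$. By 1.4(c), $T$ forces $x_\alpha(i)\notin\dot\phi(i)$ for infinitely many $i$. $\square$

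## 4. Finale — Cichoń's diagram with large continuum

The remaining bounds come from the argument of [Br 2, 3.4(c)].

**4.1. Lemma.** *Assume $\mathfrak p=2^\omega$. Let $T_0\in\mathbb P$, and let fewer than $2^\omega$ names $\dot x$ for members of $2^\omega$ be given. There are $T\le T_0$ and, for each given $\dot x$, a countable set $C(\dot x)\subseteq2^\omega$, such that $T\Vdash\dot x\in N$ for every $G_\delta$ set $N\supseteq C(\dot x)$ coded in $V$.*

**Proof.** Apply 1.3 to the sentences "$\dot x(n)=0$". For a node $\sigma$, define $x_\sigma\in2^\omega$ by $\sigma\Vdash^*\dot x(n)=x_\sigma(n)$. Let $C(\dot x)$ be the set of all $x_\sigma$.

Suppose $O\supseteq C(\dot x)$ is open and $S\le T$ has stem $\sigma$. Choose $n$ such that every real extending $x_\sigma{\restriction}n$ lies in $O$. By 1.4(c), some extension of $S$ forces $\dot x{\restriction}n=x_\sigma{\restriction}n$. Hence $T\Vdash\dot x\in O$, and the statement for $G_\delta$ sets follows. $\square$

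If $\mathfrak p=2^\omega=\kappa$, then the union of fewer than $\kappa$ of the sets $C(\dot x)$ is contained in a null $G_\delta$ set. So 4.1 shows that both forcings give $unif(\mathcal L)=\kappa$.

**4.2. Theorem.** *Assume $GCH$, and let $\omega_1\le\theta\le\kappa$ be regular. There is a cardinal-preserving extension in which*
$$\mathfrak d=\omega_1,\qquad cov(\mathcal L)=\theta,\qquad unif(\mathcal L)=unif(\mathcal M)=2^\omega=\kappa.$$

**Proof.** We use the following known fact ([JS], [Br 1, section 1]; see also [Me]). Consider a finite support iteration of length $\kappa$ of nontrivial forcings, each of which is either $\sigma$-centered or ccc of size less than $\theta$. In the extension there are null $G_\delta$ sets $N_i$, $i<\theta$, such that every real belongs to all but fewer than $\theta$ of them.

By the usual bookkeeping, choose such an iteration so that the resulting model $W$ satisfies $\mathfrak p=2^\omega=\kappa$ and $MA_\lambda$ for all $\lambda<\theta$. Let $y$ be a Laver real over $W$.

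By 1.2(B), 1.2(C) and the remark after 4.1, cardinals are preserved and $W[y]$ satisfies $\mathfrak d=\omega_1$ and $unif(\mathcal L)=unif(\mathcal M)=2^\omega=\kappa$. By 3.1 it satisfies $cov(\mathcal L)\ge\theta$. Since $\theta$ is regular and uncountable, every countable set of reals of $W$ is contained in some $N_i$. So by 4.1 the sets $N_i$ cover the reals of $W[y]$, and $cov(\mathcal L)\le\theta$. $\square$

The case $\theta=\omega_1$ is [Br 2, 3.4(c)]. The case $\theta=\kappa$ is the constellation discussed in the Introduction. Over a model of $MA$ we can now list the values of all the invariants.

**4.3. Corollary.** *Assume $MA$ and $2^\omega=\kappa$, and let $y$ be a Laver or Mathias real. Then*
$$V[y]\models\quad \mathfrak d=\mathfrak a=\omega_1\quad\text{and}\quad cov(\mathcal L)=unif(\mathcal L)=\mathfrak r=2^\omega=\kappa.$$
*In Cichoń's diagram, the entries below $\mathfrak d$ equal $\omega_1$ and all others equal $\kappa$.*

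**Proof.** Use 1.2, 3.1, 3.2 and the remark after 4.1. Every entry of the diagram lies below $\mathfrak d$, above $cov(\mathcal L)$ or above $unif(\mathcal L)$. The value of $\mathfrak a$, asked for in Question 3.9 of [Br 2], comes from Pelayo Gómez's theorem that $\mathfrak d=\omega_1$ implies $\mathfrak a=\omega_1$ [PG]. $\square$

We add a remark on Question 2.7 of [Br 2]. It concerns a ccc forcing of size $\kappa\le2^\omega$, generated by a real, with $\kappa$ conditions no infinitely many of which have a common extension. It asks whether such a forcing must add a Luzin set of size $\kappa$.

The answer is no whenever $CH$ fails. Isbell [Is] constructed an ultrafilter $\mathcal U$ on $\omega$ with $2^\omega$ members $A_\alpha$ such that no intersection of infinitely many of them lies in $\mathcal U$. In Laver forcing with $\mathcal U$, the trees of increasing sequences from the $A_\alpha$ are conditions as described. But this forcing makes $\mathfrak d=\omega_1$ [Br 2, 3.10(a)], so every Luzin set in the extension has size $\omega_1$.

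In our models $cov(\mathcal L)\le unif(\mathcal L)$, because Lemma 1.3 requires $\mathfrak p$ to be large in the ground model. We do not know whether the opposite order is possible above $\omega_1$.

**4.4. Question.** *Is $\omega_1=\mathfrak d<unif(\mathcal L)<cov(\mathcal L)$ consistent?*
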